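\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\lp}[1]{\mathtt{lp}(#1)}
\newcommand{\rp}[1]{\mathtt{rp}(#1)}
\newcommand{\first}[1]{\mathtt{first}(#1)}
\newcommand{\last}[1]{\mathtt{last}(#1)}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\title{Edge Deletion and Editing to Interval Graphs:\\
Localization and Polynomial Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval graph is the intersection graph of intervals on a line.
Whether one can turn a given graph into an interval graph by deleting,
adding, or editing at most $k$ edges are three classical NP-complete
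problems. Sheng, Bai, and Xiao recently gave a polynomial kernel for
edge addition. We give deterministic polynomial kernels for the two
remaining problems, interval edge deletion and interval editing, by an
argument that covers all three. Its main step is a localization
theorem: in polynomial time one can find $k^{O(1)}$ vertices among
which all the changes of some optimal solution take place.
\end{abstract}

\noindent{\small\emph{Keywords}: interval models, forbidden induced
subgraphs, edge modification, kernelization.}

\section{Introduction}

All graphs are finite and simple. An \emph{interval model} of a graph
assigns a closed interval of the real line to each vertex so that
adjacency coincides with intersection, and graphs that have one are
\emph{interval graphs}. With arcs of a circle in place of intervals, no
three or fewer of which cover the circle, one obtains the \emph{normal
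Helly circular-arc graphs}.

For both classes it is known exactly what goes wrong in a non-member.
Three vertices form an \emph{asteroidal triple} if every two of them are
joined by a path that avoids the closed neighborhood of the third. By
the theorem of Lekkerkerker and Boland~\cite{lb}, a graph is an interval
graph if and only if it has no asteroidal triple and no induced $C_4$ or
$C_5$; longer induced cycles contain asteroidal triples. Cao, Grippo,
and Safe~\cite{cgs} determined the minimal forbidden induced subgraphs
of normal Helly circular-arc graphs, and showed how to detect one in
linear time.

The method of~\cite{cgs} comes from Cao's work~\cite{cao} on a harder
task, which is to find the errors that cause the obstructions. In the
physical mapping of DNA, for instance, the data would form an interval
graph but for a few false or missed overlaps~\cite{ggks}. The problems
\textsc{interval edge deletion}, \textsc{interval completion}, and
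\textsc{interval editing} ask whether a graph can be made an interval
graph by at most $k$ edge deletions, edge additions, or operations of
either kind, respectively. All three are
NP-complete~\cite{ggks,kf,bbd}. Completion was shown to be
fixed-parameter tractable by Villanger et al.~\cite{vhpt}, and solvable
in subexponential parameterized time by Bliznets et al.~\cite{bfpp}.
Edge deletion was shown to be fixed-parameter tractable by
Cao~\cite{cao}.

The next question is whether they have \emph{polynomial kernels}, that
is, polynomial-time reductions to equivalent instances of size
$k^{O(1)}$; see the survey~\cite{survey}. Such kernels have long been
known for completion to chordal graphs~\cite{nss} and to proper interval
graphs~\cite{bp}. For interval graphs, Agrawal et al.~\cite{amsz} gave
one for vertex deletion, and Sheng, Bai, and Xiao~\cite{sbx} recently
gave one for completion. To our knowledge, the question has remained
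open for edge deletion and for editing. A list of obstructions does not
answer it. Changing an edge can create new obstructions, and this
propagation rules out polynomial kernels even for some classes with a
single forbidden induced subgraph, unless
$\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{kw}. Moreover, a long
cycle can be broken anywhere, so the vertices involved in optimal
solutions are not bounded in number by any function of $k$.

We treat the three problems together. An instance consists of a graph
$G$, a budget $k$, and positive integers $\alpha$ and $\beta$, the costs
of deleting and of adding an edge. A set $F$ of vertex pairs is a
\emph{solution} if its cost is at most $k$ and the graph $G\triangle F$,
obtained by changing the adjacency of these pairs, is an interval graph.
It \emph{touches} the vertices that occur in its pairs. Edge deletion,
completion, and editing are the cases $(\alpha,\beta)=(1,k+1)$,
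$(k+1,1)$, and $(1,1)$. Our first main result locates the errors.

\begin{theorem}\label{thm:local}
There is a polynomial-time algorithm that either correctly reports that
there is no solution, or returns a set $Z$ of $k^{O(1)}$ vertices with
the following property. If there is a solution, then some solution of
minimum cost touches only vertices of $Z$.
\end{theorem}

Given $Z$, the theorem of Lekkerkerker and Boland lets us replace the
rest of the graph by a short table. This yields the second main result.

\begin{theorem}\label{thm:kernel}
\textsc{Interval edge deletion} and \textsc{interval editing} admit
deterministic polynomial kernels.
\end{theorem}

The proof applies verbatim to completion. The degree of the polynomial
is large, and we do not try to reduce it. We leave the analogous
questions for circular-arc classes open.

Here is the idea of the proof of Theorem~\ref{thm:local}. As
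in~\cite{amsz}, we begin with a set $X$ of $O(k)$ vertices such that
$G-X$ is an interval graph. A change could travel away from $X$ in two
ways. The first is through a large clique $K$, whose intervals may end
at many places on both sides of a model. Define the \emph{level} of a
vertex $v$ as $\ell_K(v):=|N[v]\cap K|$. A solution is \emph{minimal} if
no proper subset of it is a solution. We show that minimal solutions act
on few levels.

\begin{theorem}\label{thm:levels}
Given a clique $K$ of $G$, we can compute in polynomial time a set
$\Lambda(K)$ of $k^{O(1)}$ integers with the following property. If $F$
is a minimal solution that touches no vertex of $K$, then
$\min\{\ell_K(u),\ell_K(v)\}\in\Lambda(K)$ for every $uv\in F$.
\end{theorem}

The second way is by displacement: a few intervals that have been moved
could crowd out others, which crowd out others in turn. We prove a
sorting lemma showing that this is never necessary. It follows that a
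long stretch of the model of $G-X$ is either left intact or cut once, at
a place that a minimum cut computation can find.

Several ingredients have predecessors. The left--right choices for the
components around a clique were studied by Bliznets et al.~\cite{bfpp}.
The marking procedure of Lemma~\ref{lem:mark} is a variant of the usual
sunflower argument for hitting sets. The sorting lemma averages over
pivots, in the spirit of Ailon, Charikar, and Newman~\cite{acn}.

\section{The kernelization algorithm}\label{sec:alg}

The symbols $\sim$, $N(v)$, and $N[v]$ always refer to $G$. We assume
$k\ge1$. For a solution $F$ we write $H:=G\triangle F$, and $T$ for the
set of touched vertices; thus $|F|\le k$ and $|T|\le 2k$. An edge or
non-edge of $G$ is \emph{kept} if it is not in $F$. In a model of $H$,
the interval of $v$ is $J_v=[\lp v,\rp v]$, and all endpoints are
distinct. We freely use that pairwise intersecting intervals have a
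common point. To \emph{reject} means to report that there is no
solution.

\begin{proposition}\label{prop:minimal}
Let $F$ be a minimal solution and $uv\in F$.
\begin{enumerate}
\item[(i)] If $uv$ is deleted, then some vertex $a\notin N[u]$ is
adjacent to all untouched common neighbors of $u$ and $v$.
\item[(ii)] If $uv$ is added and $z\in N(u)\setminus N(v)$ is untouched,
then there is $a\in N(u)$ such that all untouched vertices of
$N[z]\cap N[a]$ are adjacent to $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Say $J_u$ is to the left of $J_v$. Prolonging $J_u$ to $\lp v$ cannot
give a proper subset of $F$, so some $a\notin N[u]$ satisfies
$\rp u<\lp a<\lp v$.

(ii) Say $J_z$ is to the left of $J_v$, so that $\lp u<\lp v$. Ending
$J_u$ just before $\lp v$ cannot give a proper subset of $F$, so some
$a\in N(u)$ satisfies $\lp a>\lp v$. Every interval that meets $J_z$ and
$J_a$ contains $\lp v$.
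\end{proof}

Suppose that $I:=G-X$ is an interval graph; we also write $I$ for its
vertex set. Number its maximal cliques $Q_1,\dots,Q_m$ so that each
$v\in I$ lies exactly in those $Q_i$ with $\first v\le i\le\last v$. We
write $u<v$ if $\last u<\first v$. For $x\in X$, let $\partial x$ be the
set of vertices of $N(x)\cap I$ that have a neighbor in
$I\setminus N(x)$.

\begin{lemma}\label{lem:pre}
To prove Theorem~\ref{thm:local}, we may assume that we have a set $X$
of at most $8k$ vertices such that $I=G-X$ is a nonempty interval graph,
and that the following hold.
\begin{enumerate}
\item[(i)] We have $O(k^3)$ indices, called \emph{terminals} and
including $1$ and $m$, whose cliques cover $\partial x$ for all
$x\in X$.
\item[(ii)] There are $O(k^2)$ different sets $N(v)\cap X$ with
$v\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $F$ is a solution, then removing one end of each of its pairs leaves
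an interval graph. Minimum vertex deletion to interval graphs has a
polynomial-time $8$-approximation~\cite{cao}, so we obtain $X$ or
reject. If $I$ is empty, we return $X$.

Suppose that nonadjacent $x\in X$ and $y\in I$ have $2k+2$ pairwise
nonadjacent common neighbors in $I$. Every solution leaves two of them
untouched, and so must add $xy$. We add this edge, reserve $x$ and $y$
for $Z$, lower the budget by $\beta$, and start again. For the same
reason, no solution of the new instance deletes $xy$. This happens at
most $k$ times, and an instance with nonpositive budget is decided
directly.

Now let $F$ be a solution, and consider an independent subset of
$\partial x$. At most $2k$ of its vertices are touched, and at most
$k(2k+1)$ have a neighbor $y\in I$ such that $xy$ is added. The
intervals of the others are disjoint, and each contains an endpoint of
$J_x$. Hence $\partial x$ has independence number at most $2k^2+3k+2$,
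and the greedy algorithm covers it with this many cliques $Q_i$.

For untouched $v$, the set $N(v)\cap X$ is determined by the positions
of $\lp v$ and $\rp v$ among the endpoints for $X$. So there are at most
$(2|X|+1)^2+2k$ sets in (ii). We reject if either bound fails.
\end{proof}

We use Theorem~\ref{thm:levels} only through the next lemma.

\begin{lemma}\label{lem:clique}
For each index $p$, we can compute in polynomial time a set
$Z_p\subseteq Q_p$ and a set $A_p\ni p$ of indices, both of size
$k^{O(1)}$, such that the following hold for every minimal solution.
\begin{enumerate}
\item[(i)] $T\cap Q_p\subseteq Z_p$.
\item[(ii)] Let $v\in T\cap I$ lie in no terminal clique, and let
$a<\first v\le\last v<b$. If no index of $A_p$ is strictly between $a$
and $b$, then $Q_i\cap Q_p$ is the same for all $i$ with $a<i<b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider two orders of $Q_p$, by decreasing $\mathtt{last}$ and by
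increasing $\mathtt{first}$. The set $Q_i\cap Q_p$ is a prefix of the
former if $i\ge p$, and of the latter if $i\le p$. Call $N[v]\cap Q_p$
the \emph{trace} of $v$. For $v\in I$ it is a prefix of one of the
orders.

For each order, partition $Q_p$ into $2k+1$ possibly empty classes by
position modulo $2k+1$. Every solution leaves one of these classes
untouched. Call a prefix $S$ of the order \emph{marked} if
$|S\cap K|\in\Lambda(K)$ for one of its classes $K$. At most $2k+1$
prefixes share a value of $|S\cap K|$, so $k^{O(1)}$ prefixes are
marked.

(i) For each $S$ that is a marked prefix or the trace of a vertex of
$X$, and each trace $S'$, put into $Z_p$ whichever of $S\setminus S'$ and
$S'\setminus S$ have at most $2k$ elements. The traces form two chains
and at most $|X|$ further sets, so each $S$ contributes $O(k^2)$
vertices.

Let $uv\in F$ with $u\in Q_p$, and let $S$ be the trace of $v$. For an
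untouched class $K$ we have $\ell_K(u)=|K|$, and hence
$\ell_K(v)\in\Lambda(K)$. So $S$ is a marked prefix or $v\in X$. If $uv$
is deleted, Proposition~\ref{prop:minimal}(i) gives a trace $S'$ with
$u\in S\setminus S'\subseteq T$. If $uv$ is added, there is a trace $S'$
with $u\in S'\setminus S\subseteq T$. Indeed, take $S'=Q_p$ when
$Q_p\setminus S\subseteq T$, and otherwise apply
Proposition~\ref{prop:minimal}(ii) to an untouched
$z\in Q_p\setminus S$. In all cases $u\in Z_p$.

(ii) Besides $p$, put into $A_p$, for each marked prefix $S$, the first
and the last index $i$ with $|Q_i\cap Q_p|\ge|S|$, and the first and the
last with $|Q_i\cap Q_p|>|S|$ if they exist.

By symmetry assume $p\le a$, and let $K$ be an untouched class of the
first order. Take $uv\in F$, and let
$\mu:=\min\{\ell_K(u),\ell_K(v)\}\in\Lambda(K)$. Some $y\in N[v]$ has
$\ell_K(y)\le\mu$. This is clear unless $uv$ is added and
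$\ell_K(u)<\ell_K(v)$, and then it follows from
Proposition~\ref{prop:minimal}(ii) with $u$ and $v$ interchanged. On the
other hand, $N[y]\supseteq Q_{\last v}\cap Q_p$; for $y\in X$ this holds
because $v\notin\partial y$. Therefore
\[
 |Q_{\last v}\cap K|\le\mu\le|Q_{\first v}\cap K|,
\]
and some marked prefix $S$ lies between $Q_{\last v}\cap Q_p$ and
$Q_{\first v}\cap Q_p$. The last index with $|Q_i\cap Q_p|\ge|S|$ is at
least $\first v$, hence at least $b$. The last index with
$|Q_i\cap Q_p|>|S|$, if any, is less than $\last v$, hence at most $a$.
Thus $Q_i\cap Q_p=S$ for $a<i<b$.
\end{proof}

A pair of indices $r<r'$ determines the sets
\begin{equation}\label{eq:stretch}
 L:=Q_r\setminus Q_{r'},\qquad R:=Q_{r'}\setminus Q_r,\qquad
 M:=\{v\in I: r<\first v\le\last v<r'\},
\end{equation}
and the \emph{stretch} $S:=L\cup M\cup R$. For $\tau\subseteq X$, let
$M_\tau$ consist of the vertices $v$ with $N(v)\cap X=\tau$ that lie in
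components of $G[S]$ disjoint from $L\cup R$. The next definition
describes how to make room for $\lambda$ unrelated vertices inside a
stretch. Each endpoint is put before them (value $0$) or after them
(value $1$).

\begin{definition}\label{def:cut}
A \emph{$\lambda$-cut} of $S$ gives each $v\in S$ values $o(v)\le c(v)$
in $\{0,1\}$, with $o=0$ on $L$ and $c=1$ on $R$. A vertex
\emph{crosses} if $o(v)<c(v)$, and an edge $uv$ is \emph{broken} if
$c(u)<o(v)$ or $c(v)<o(u)$. The cost is $\alpha$ per broken edge plus
$\beta\lambda$ per crossing vertex. A \emph{best} $\lambda$-cut
minimizes the cost, then minimizes the number of crossing vertices, and
then maximizes $\sum_v\first v\,(o(v)+c(v))$.
\end{definition}

After the three objectives are combined with large multipliers, every
term or constraint involves a single variable, or penalizes one variable
being $0$ while another is $1$. A best $\lambda$-cut is therefore found
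by one minimum cut computation in a digraph.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.93\linewidth}{\small
Algorithm \textbf{locate}$(G,k,\alpha,\beta)$
\begin{enumerate}
\item[1] Compute $X$, the cliques $Q_i$, and the terminals
(Lemma~\ref{lem:pre}).
\item[2] The \emph{anchors} are the elements of the sets $A_p$, for all
$p$ within distance $24k$ of a terminal. An index is \emph{near} if it
is within distance $24k+2$ of an anchor.
\item[3] Put into $Z$ the set $X$ and the sets $Z_i$ for all near $i$.
\item[4] \textbf{For each} pair $r<r'$ of near indices \textbf{do}
\begin{enumerate}
\item[4.1] fix a minimum edge cut between $L$ and $R$ in $G[S]$; if it
has at most $k$ edges, add their ends to $Z$;
\item[4.2] for $\lambda=1,\dots,k$, fix a best $\lambda$-cut; if its cost
is at most $k$, add its crossing vertices and the ends of its broken
edges to $Z$;
\item[4.3] cover each nonempty $M_\tau$ of independence number at most
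$2k+1$ by at most $2k+1$ cliques $Q_i$, and add the corresponding sets
$Z_i$ to $Z$.
\end{enumerate}
\item[5] \textbf{Return} $Z$.
\end{enumerate}}}
\caption{The algorithm for Theorem~\ref{thm:local}.}\label{fig:alg}
\end{figure}

The algorithm in Fig.~\ref{fig:alg} runs in polynomial time, and
$|Z|=k^{O(1)}$ by Lemmas~\ref{lem:pre} and~\ref{lem:clique}. Its
correctness is proved in Section~\ref{sec:local}. We first derive the
kernels.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Compute $Z$ by Theorem~\ref{thm:local}. It suffices to consider sets
$F\subseteq\binom Z2$. We give each possible obstruction a short
\emph{record}, from which one can tell, given $F$, whether it is an
obstruction in $G\triangle F$.

The \emph{type} of $v$ is $v$ itself if $v\in Z$, and $N(v)\cap Z$
otherwise. The record of a tuple of four or five distinct vertices lists
their types and their adjacencies in $G$. Together with $F$, it
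determines the subgraph they induce in $G\triangle F$.

For a vertex $c$, let $O_c:=V(G)\setminus(Z\cup N[c])$. Neither this set
nor the edges incident to it are affected by $F$. Let $\Gamma_c$ be the
graph on $Z$ that joins two vertices when they have neighbors in a
common component of $G[O_c]$. For further vertices $a,b$, write down
\begin{itemize}
\item the types of $a,b,c$, and the graph $\Gamma_c$;
\item which of $a,b$ lie in $O_c$, and whether they lie in one component
of $G[O_c]$; and
\item for each of them that lies in $O_c$, the neighborhood in $Z$ of
its component.
\end{itemize}
Together with $F$, this determines whether $G\triangle F$ has an
$a$--$b$ path avoiding the closed neighborhood of $c$. The record of a
triple consists of these data for the three choices of $c$.

If there is a solution $F\subseteq\binom Z2$, then only $|Z|^{O(1)}$
different records occur. To see this, take a model of $H$. A connected
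set outside $Z$ occupies an interval, so there are at most $(2|Z|+1)^2$
possibilities for its neighborhood in $Z$. For $c\notin Z$, the graph
$\Gamma_c$ is the union of a graph contributed by the components to the
left of $J_c$ and a graph contributed by those to the right. The former
can only gain edges as $\lp c$ increases, and the latter as $\rp c$
decreases. Hence at most $(|Z|^2+1)^2+|Z|$ graphs $\Gamma_c$ occur.

We compute all records, and reject if they are too many. Otherwise we
output $G[Z]$, $k$, and the set of records. The question is now whether
some permitted $F\subseteq\binom Z2$ of size at most $k$ turns no record
into an induced $C_4$, an induced $C_5$, or an asteroidal triple. This
is an instance of size $k^{O(1)}$ of a problem in NP. As usual
(see~\cite{bty}), the NP-completeness of the original
problem~\cite{ggks,bbd} converts it into an equivalent instance of that
problem of size $k^{O(1)}$.
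\end{proof}

\section{Proof of Theorem~\ref{thm:levels}}\label{sec:levels}

Fix the clique $K$ and write $\ell$ for $\ell_K$. A \emph{band} is an
integer interval $[i,j]$ with $0<i\le j<|K|$. It partitions $V(G)$ into
\[
 \In:=\{v:\ell(v)>j\},\qquad B:=\{v:i\le\ell(v)\le j\},\qquad
 \Out:=\{v:\ell(v)<i\}.
\]
Note that $K\subseteq\In$. We first describe what it takes to arrange
$B$ on the two sides of $K$ without error.

The components of $G[B]$ are called \emph{pieces}. A piece $C$ is
\emph{straight} if $G[C]$ has a model inside $[0,1]$ such that
\begin{itemize}
\item for each $u\in\In$, the neighbors of $u$ in $C$ begin before its
non-neighbors in $C$; and
\item every vertex with a neighbor in $\Out$ contains the point $1$.
\end{itemize}
For distinct pieces, write $C\prec C'$ if no vertex of $C$ has a
neighbor in $\Out$, and every vertex of $\In$ with a neighbor in $C'$ is
adjacent to all of $C$. This relation is transitive on distinct pieces.

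Let $P$ be a set of vertex pairs. With respect to $P$, a vertex
$u\in\In$ is \emph{blocked} if $P$ contains a non-edge between $u$ and
$\In$, and \emph{long} if $P$ contains an edge between $u$ and $\Out$.

\begin{definition}
A \emph{$P$-layout} of the band is a partition of $B$ into two possibly
empty \emph{sides}, each a union of pieces, such that
\begin{enumerate}
\item all pieces are straight, and any two in one side are comparable
under $\prec$;
\item if $u$ is blocked, then $N(u)\cap B$ is contained in a side;
\item if $u$ is long, then $B\setminus N(u)$ is contained in a side; and
\item if $u$ is both blocked and long, then $N(u)\cap B$ is a side.
\end{enumerate}
\end{definition}

Concatenating the models of the pieces of a side in an order compatible
with $\prec$ gives a model of the side. It has the two properties in the
definition of a straight piece. We call its beginning the \emph{near
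end} and its other end the \emph{far end}.

\begin{lemma}\label{lem:helly}
The existence of a $P$-layout can be decided in polynomial time. If a
band has a $P'$-layout for every $P'\subseteq P$ with $|P'|\le4$, then
it has a $P$-layout.
\end{lemma}
\begin{proof}
One can decide in polynomial time whether an interval graph has a model
that starts with the left endpoints of one given clique and ends with
the right endpoints of another~\cite[Section~2]{bfpp}. To test whether
$C$ is straight, apply this to $G[C\cup\In]$ with $\In$ completed to a
clique. The first set is $\In$, and the second consists of the vertices
of $C$ with neighbors in $\Out$. The remaining conditions forbid certain
pieces to be split by $N(u)$, and require certain pairs of pieces to be
in the same side or in different sides. This is a two-coloring problem.

For the second assertion, suppose first that some $u$ is both blocked
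and long. Two pairs of $P$ witness this, and they determine the
partition of $B$. This partition satisfies the conditions for any other
vertex of $\In$, because they are witnessed by at most two more pairs.

Now suppose that no vertex is both. For blocked $u$, let $\mathcal U_u$
be the set of pieces meeting $N(u)$. A piece of
$\mathcal U_u\setminus\mathcal U_v$ and a piece of
$\mathcal U_v\setminus\mathcal U_u$ are incomparable under $\prec$. So
if neither set contains the other, they go to different sides. Three
pairwise non-nested sets would thus give three pairs admitting no
layout. Hence at most two of the sets $\mathcal U_u$ are maximal under
inclusion. The same argument applies to the sets of pieces not contained
in $N(u)$, for long $u$. A layout for the at most four pairs witnessing
these maximal sets is a $P$-layout.
\end{proof}

Let $F$ be a solution not touching $K$, and fix a model of $H$. For
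$1\le s\le|K|$, the points covered by at least $s$ intervals of $K$ form
an interval $\Omega_s$, and $\ell(v)\ge s$ if and only if $J_v$ meets
$\Omega_s$. We call $\Omega_{j+1}$ the \emph{center}. The vertices of
$\In$ meet the center, every other vertex lies on one side of it, and
the vertices of $\Out$ lie outside $\Omega_i$. If $P\cap F=\emptyset$,
then a blocked vertex contains at most one end of the center, and a long
vertex meets all intervals of $B$ on some side.

\begin{proposition}\label{prop:layout}
If a solution $F$ touches neither $K$ nor $B$, and $P\cap F=\emptyset$,
then the band has a $P$-layout.
\end{proposition}
\begin{proof}
Take as sides the vertices of $B$ to the left and to the right of the
center. Their intervals, truncated to $\Omega_i$ and read away from the
center, establish condition~1. The other conditions follow from the
preceding remarks.
\end{proof}

\begin{lemma}\label{lem:mark}
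We can compute in polynomial time a set $\Lambda_0$ of $O(k^5)$ integers
with the following property. Let $F$ be a solution not touching $K$, and
let $\overline F$ be the set of all pairs not in $F$. Then every band
disjoint from $\Lambda_0$ has an $\overline F$-layout.
\end{lemma}
\begin{proof}
A \emph{defect} is a band together with a set $P$ of at most four pairs
such that the band has no $P$-layout. We list all defects, and call the
following procedure with $P_0=\emptyset$.

Among the defects with $P\supseteq P_0$, choose a sequence greedily. A
defect is eligible if its band lies entirely above the bands chosen so
far and $P\setminus P_0$ is disjoint from the sets chosen so far. In each
step, choose an eligible defect whose band has the smallest upper end.
If more than $3k$ defects get chosen, do nothing. Otherwise put the
upper ends of their bands into $\Lambda_0$, and recurse on
$P_0\cup\{e\}$ for every $e\notin P_0$ that occurs in a chosen set. The
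recursion has depth at most four and degree at most $12k$.

Suppose that a band has no $\overline F$-layout. By
Lemma~\ref{lem:helly} it forms a defect with some $P$ disjoint from $F$.
Let $P_0\subseteq P$ be maximal among the sets on which the procedure is
called. By Proposition~\ref{prop:layout}, each defect chosen in this
call has a touched vertex in its band, or has a pair of $F$ in its set;
such a pair is not in $P_0$. Hence at most $3k$ defects are chosen. By
maximality, $P\setminus P_0$ is disjoint from all chosen sets. So our
defect is eligible as long as all chosen bands lie below its band. The
first chosen band that does not lie below it therefore exists and has
its upper end inside it. This end belongs to $\Lambda_0$.
\end{proof}

Next we splice a layout into a model of $H$. For a band $[i,j]$, let
$B^+:=\{v\in B:\ell(v)>i\}$. Consider the sets $N(u)\cap B$ and
$B^+\setminus N(u)$ for $u\in\In$, and let $B^*$ be the union of those
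that have at most $k$ elements. If the band has a layout, then within
each side the sets of either kind are nested, and so $|B^*|\le4k$.

\begin{lemma}\label{lem:splice}
Let $F$ be a minimal solution not touching $K$, and let $[i,j]$ be a
band with an $\overline F$-layout. Suppose that levels $i$ and $j$ are
nonempty and contain no touched vertex. If $uv\in F$ with $v\in B$ and
$u\in\In\cup B$, then $v\in B^*$.
\end{lemma}
\begin{proof}
Blocked and long refer to $\overline F$. We have two pictures of $B$,
the layout and the model of $H$. In both, the neighborhoods in $\In$ of
the vertices on one side are nested; they are taken in $G$ for the
layout and in $H$ for the model. We build a new model in three steps,
keeping every kept edge and non-edge.

\emph{The center.} Intersect the intervals of $\In$ with the center, and
then give the whole center to every vertex that is not blocked. No kept
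non-edge is lost.

\emph{The sides.} Let $y^*$ be a vertex of level $j$ with the most
neighbors in $\In$. In either picture, its neighborhood in $\In$
contains that of every vertex of $B\cup\Out$ on its side. Indeed, a
vertex with a strictly larger one would have level $j$, would be
untouched, and would contradict the choice of $y^*$. Attach the models
of the two sides of the layout to the center by their near ends, so that
$y^*$ is on the same side as in the model of $H$. Prolong each interval
containing an end of the center into that side, so that it meets exactly
its $G$-neighbors there.

All pairs within $B$, and all pairs between $B$ and vertices of $\In$
that are not blocked, now agree with $G$. Consider a blocked vertex $u$
with a kept edge to $B\cup\Out$. In the model of $H$ it leaves the
center on exactly one side. In the layout it also has a side: the one
equal to $N(u)\cap B$ if $u$ is long, and otherwise the one containing
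this nonempty set. In either picture, the side of $u$ is that of $y^*$
if and only if $u\sim y^*$. So $u$ is prolonged into its side of the
layout, and receives all its edges to $B$. Consequently, an edge between
$u\in\In$ and $B$ is missing only if $F$ deletes all edges between $u$
and $B$. Its end in $B$ then lies in $B^*$.

\emph{The outer parts.} The model of $H$ has two parts outside
$\Omega_i$. In each part, retain the intervals of $\Out$. Retain the
portion of $J_u$, for $u\in\In\cup B$, if $u$ has a kept edge to a vertex
of $\Out$ in that part. Choose a vertex $y^\circ$ of level $i$ with a
neighbor in $\Out$; if there is none, choose one of level $i$ with the
fewest neighbors in $\In$. The following hold in either picture.
\begin{enumerate}
\item[(a)] A vertex $u\in B$ with a kept edge to $\Out$ is on the side
of $y^\circ$ if and only if $u\in N[y^\circ]$.
\item[(b)] Let $y\in B$ be on the side of $y^\circ$, and let some vertex
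of $\In$ be adjacent to $y^\circ$ but not to $y$ in this picture. Then
$\ell(y)=i$ and $y\sim y^\circ$. In particular, $y$ is untouched and is
on the side of $y^\circ$ in both pictures.
\end{enumerate}
For (a), a vertex of $N[y^\circ]\cap B$ is clearly on the side of
$y^\circ$. Conversely, let $u$ be on that side. It reaches the far end.
Either $y^\circ$ does so too, or $\ell(u)>i$ and $u$ begins before
$y^\circ$. In both cases they meet. In (b), the vertex $y$ begins after
$y^\circ$ and has a strictly smaller neighborhood in $\In$. Thus it has
level $i$ and is untouched. By its choice, $y^\circ$ then has a neighbor
in $\Out$, so it reaches the far end and meets $y$.

Attach the two outer parts to the far ends of the sides, reflecting them
if necessary, so that the part that was on the side of $y^\circ$ is
again on the side of $y^\circ$. It remains to join each retained portion
to the rest of its interval. Let $u$ have a portion attached to the side
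$\Sigma$.

If $u\in B$, then $u\in\Sigma$ by (a), and $u$ already reaches the far
end. If $u\in\In$, then $u$ is long. Suppose it is also blocked. In
either picture, its side is that of $y^\circ$ if and only if
$u\sim y^\circ$. Hence $\Sigma$ is its side in the layout, and we
prolong $u$ through $\Sigma=N(u)\cap B$.

Suppose finally that $u\in\In$ is not blocked. It contains the center,
and we again prolong it through $\Sigma$. Assume that this makes it meet
some $y\in\Sigma\setminus N(u)$. If $y^\circ\in\Sigma$, then in the
model of $H$ the vertex $u$ meets all of $B$ on the side of $y^\circ$.
So $u\sim y^\circ$, and (b), applied in the layout, gives $u\sim y$, a
contradiction. Thus $y^\circ\notin\Sigma$, and $u\sim y^\circ$ by
condition~3. In the model of $H$, the vertex $u$ meets all of $B$ on the
side opposite to $y^\circ$. By (b), every vertex of $B$ that it misses
has level $i$ and lies outside $\Sigma$. Hence $F$ adds $uy$, and it
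adds all non-edges between $u$ and $B^+$. As $y$ is touched, it lies in
$B^+$, and therefore in $B^*$.

Two vertices of $\In$ that enter the same side already meet in the
center, and two vertices that enter the same outer part already meet at
a far end. So the new model represents $G\triangle F'$ for some
$F'\subseteq F$. No pair of $F'$ lies within $B$, and each pair of $F'$
between $\In$ and $B$ has an end in $B^*$. By minimality, $F'=F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Put $\Lambda_0\cup\{0,|K|\}$ into $\Lambda(K)$. For each maximal band
disjoint from $\Lambda_0$, add its $2k+1$ lowest and its $2k+1$ highest
nonempty levels, or all of them if there are fewer. For each $i$ among
the former and $j\ge i$ among the latter, compute $B^*$ for $[i,j]$, and
add the levels of its vertices if $|B^*|\le4k$. Then
$|\Lambda(K)|=O(k^8)$.

Let $uv\in F$ with $\ell(v)\le\ell(u)$, and suppose that
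$\ell(v)\notin\Lambda(K)$. Then $\ell(v)$ lies in one of these maximal
bands, strictly between the two groups of levels. Each group contains a
level without touched vertices; call them $i$ and $j$. By
Lemma~\ref{lem:mark} the band $[i,j]$ has an $\overline F$-layout, so
$|B^*|\le4k$. By Lemma~\ref{lem:splice} we have $v\in B^*$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We begin with the sorting lemma. It is used twice, so we state it
abstractly. Let $D$ and $E$ be disjoint finite sets, whose elements $v$
have integers $\first v\le\last v$ and weights $w(v)>0$. As before,
$u<v$ means $\last u<\first v$. Two elements \emph{overlap} if they are
incomparable. Some minimal elements of $D\cup E$ may be \emph{pinned
left}, and some maximal ones \emph{pinned right}. We assume that every
element of $E$ is pinned or overlaps all other elements. Thus, if $u<v$,
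then $u\in E$ implies that $u$ is pinned left, and $v\in E$ implies that
$v$ is pinned right.

A \emph{placement} gives each element an interval $\pi_v=[o(v),c(v)]$
with integer ends $0\le o(v)\le c(v)\le h$. Here $o(v)=0$ if $v$ is
pinned left, and $c(v)=h$ if $v$ is pinned right. There are also
finitely many \emph{obstacles} $f$. Each has a weight $w(f)>0$, a fixed
closed interval $\pi_f$ with ends in $\mathbb Z+\frac12$, and prices
$\gamma(v,f)\le\beta$, with equality for $v\in D$. Writing
$\mathbf 1[\cdot]$ for an indicator, define
\begin{align*}
\Phi:={}&\sum_{v,f}\gamma(v,f)\,w(v)w(f)\,
          \mathbf 1[\pi_v\cap\pi_f\neq\emptyset]
 +\alpha\sum_{\{u,v\}\text{ overlap}}w(u)w(v)\,
          \mathbf 1[\pi_u\cap\pi_v=\emptyset]\\
 &+\beta\sum_{u<v,\ \{u,v\}\not\subseteq D}w(u)w(v)\,
          \mathbf 1[c(u)>o(v)].
\end{align*}
This function charges nothing for a false intersection within $D$. The
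lemma says that such intersections can nevertheless be avoided.

\begin{lemma}\label{lem:sort}
Choose a placement that minimizes $\Phi$, then minimizes the length
$\sum_v w(v)(c(v)-o(v))$, and then maximizes
$\Psi:=\sum_{v\in D}w(v)\,\first v\,(o(v)+c(v))$. Then $c(y)\le o(x)$
for all $y<x$ in $D$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:mono}
 o(y)\le o(x)\quad\text{and}\quad c(y)\le c(x)
 \qquad\text{for all $y<x$ in $D$.}
\end{equation}
Let $\vee$ and $\wedge$ denote the endpoint-wise maximum and minimum of
two intervals. The \emph{push} with pivot $y\in D$ replaces $\pi_x$ by
$\pi_x\vee\pi_y$ for all $x\in D$ with $y<x$. The \emph{pull} with pivot
$x\in D$ replaces $\pi_y$ by $\pi_x\wedge\pi_y$ for all $y\in D$ with
$y<x$. Both moves respect the pins. Two intersecting intervals that are
both moved still intersect, so we may ignore the terms between them when
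bounding the change of $\Phi$ from above.

Add up the changes of $\Phi$ over all pushes and pulls, each multiplied
by the weight of its pivot, and group them by pairs $y<x$. An element of
$D$ overlaps $x$ and is not moved by the push at $y$ exactly when it
overlaps both $x$ and $y$, and likewise for the pull at $x$. So the pair
contributes $w(x)w(y)$ times the total change, per unit weight of $x$
and of $y$, caused by the replacement
\[
 (\pi_y,\pi_x)\ \longmapsto\ (\pi_x\wedge\pi_y,\ \pi_x\vee\pi_y)
\]
in their terms with the obstacles, with $E$, and with the elements of
$D$ overlapping both.

Each such term is a function of $o$ plus a function of $c$, and the
replacement only permutes the two values of $o$ and the two values of
$c$. Hence nothing changes for an obstacle, or for an element that has
the same relation to $x$ and to $y$. No element of $E$ lies between $y$
and $x$. Up to symmetry, there remains $z\in E$ that overlaps $y$ and
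satisfies $z<x$. It is pinned left, so its terms are proportional to
$\mathbf 1[o(y)>c(z)]$ and $\mathbf 1[o(x)<c(z)]$, and neither
increases.

The weighted sum of the changes of $\Phi$ is thus at most zero, and so
no move changes $\Phi$. The corresponding sum for the length is zero,
and so no move changes the length. The sum for $\Psi$ must then be at
most zero. It equals
\[
 \sum_{y<x}w(x)w(y)\,(\first x-\first y)
 \bigl(\max\{0,o(y)-o(x)\}+\max\{0,c(y)-c(x)\}\bigr),
\]
where the sum is over pairs in $D$. This proves~\eqref{eq:mono}.

Now suppose that $c(y)>o(x)$ for some $y<x$ in $D$. For this $x$, choose
such a $y$ with $\last y$ minimum. By~\eqref{eq:mono} we may lower
$c(y)$ by one. This reduces the length, so it must increase $\Phi$.
Hence some $z$ overlapping $y$ has $o(z)=c(y)$, and
$o(x)<o(z)\le c(x)$. In particular $z$ is not pinned left. Together
with~\eqref{eq:mono}, this excludes $z<x$, so $z$ overlaps $x$. Note
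that every $v<z$ satisfies $\last v<\last y$, and hence $v<x$.

Compare two separate moves: (A) lower $o(z)$ to $o(x)$, and (B) raise
$o(x)$ to $o(z)$. Neither separates $x$ from $z$. Per unit weight of the
moved element, each increase of a term in one move is matched by a
decrease in the other, as follows.
\begin{itemize}
\item If (A) makes $z$ meet a new obstacle $f$, then $\pi_f$ ends
between $o(x)$ and $o(z)$. So (B) makes $x$ leave it, and
$\gamma(z,f)\le\beta=\gamma(x,f)$.
\item If (B) separates $x$ from an overlapping $v$, then
$o(x)\le c(v)<o(z)$. We cannot have $v<z$, since $v$ overlaps $x$. Nor
can we have $z<v$, by~\eqref{eq:mono} and the pins. So $v$ overlaps $z$,
and (A) makes them meet.
\item If (A) incurs a term of the third sum, then $v<z$ and
$o(x)<c(v)\le o(z)$ for the element $v$ concerned. Then $v<x$, and
$v\in E$ by the choice of $y$. So (B) removes the term for $v$ and $x$.
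\end{itemize}
Since (A) does not decrease $\Phi$, move (B) does not increase it. But
(B) reduces the length, a contradiction.
\end{proof}

We \emph{realize} a placement by regarding $0,\dots,h$ as consecutive
slots on the line. The left endpoint of $v$ goes to slot $o(v)$, and its
right endpoint to slot $c(v)$. Within a slot, the endpoints are ordered
as for the intervals $[\first v-\frac13,\last v+\frac13]$, with ties
broken arbitrarily. Overlapping elements then intersect exactly when
$\pi_u\cap\pi_v\ne\emptyset$. For $u<v$, the interval of $u$ lies to the
left of that of $v$ exactly when $c(u)\le o(v)$.

Assume now that there is a solution, and let $Z$ be the output of
\textbf{locate}. For a set $F$ of pairs, let $d_F(v)$ be the cost of its
pairs containing $v$. Give weight $1+\delta$ to the vertices outside $Z$
and weight $1$ to the others, and multiply the cost of each pair by the
weights of its two vertices. The \emph{weighted cost} of $F$ is then
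\[
 \operatorname{cost}(F)+\delta\sum_{v\notin Z}d_F(v)+O(\delta^2).
\]
Take $\delta>0$ sufficiently small, and then perturb the weights
generically by much less, so that distinct sets have distinct weighted
costs. From now on, $F$ is the unique set of minimum weighted cost for
which $H=G\triangle F$ is an interval graph. It is a solution of minimum
cost, and among these it minimizes $\sum_{v\notin Z}d_F(v)$. We shall
prove that $T\subseteq Z$.

For each index $i$, fix vertices $s_i,e_i\in I$, possibly equal, with
$\first{s_i}=i=\last{e_i}$. They exist because the cliques are maximal.
Let $\widehat Q_i:=N[s_i]\cap N[e_i]$, so that $\widehat Q_i\cap I=Q_i$.
Call $i$ \emph{clean} if $s_i$ and $e_i$ are untouched and
$\widehat Q_i$ is a clique of $H$. In every model of $H$, a common point
of $\widehat Q_i$ is then covered by no other interval. We denote such a
point by $t_i$.

\begin{proposition}\label{prop:clean}
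All but at most $24k$ indices are clean.
\end{proposition}
\begin{proof}
For at most $4k$ indices, $s_i$ or $e_i$ is touched. For the others, the
intervals $J_{s_i}\cap J_{e_i}$ are pairwise disjoint, as $e_i<s_{i'}$
for $i<i'$. At most $20k$ of them contain an endpoint of a vertex of
$T\cup X$. Let $i$ be one of the remaining indices. Every member of
$\widehat Q_i$ meets $J_{s_i}\cap J_{e_i}$, and those in $T\cup X$
contain it. The other members are untouched vertices of $Q_i$. Hence
$\widehat Q_i$ is a clique of $H$.
\end{proof}

Let $p<q$ be clean indices with no terminal strictly between them, and
let
\[
 U:=\{v\in I: p<\first v\le\last v<q\}.
\]
Let $C$ be a component of $G[U]$, and let $X_C$ be the set of its
neighbors in $X$. Since $U$ avoids all sets $\partial x$, each vertex of
$X_C$ is adjacent to all of $C$ and to all neighbors of $C$ in $I$. For
a component $D$ of $H[C]$, the union of its intervals in a model of $H$
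is an interval, which we call its \emph{span}.

\begin{lemma}\label{lem:orient}
By possibly reflecting a model of $H$ and then moving endpoints within
the span of $D$, we can obtain a model of $H$ with the following
property. Let $i$ be clean with $s_i,e_i\in D$, and let $y\in I$ belong
to $D$ or have a kept edge to $D$. Then $J_y$ is to the left of $t_i$ if
$\last y<i$, and to the right of $t_i$ if $\first y>i$.
\end{lemma}
\begin{proof}
We may assume that such an index $i$ exists. The span contains neither
$t_p$ nor $t_q$. Reflect the model so that, of these two points, the
nearest one to the left of the span is $t_p$ and the nearest one to the
right is $t_q$, whenever they exist. Then a vertex of $Q_p\setminus Q_q$
that meets the span extends beyond its left end, and a vertex of
$Q_q\setminus Q_p$ that meets it extends beyond its right end.

Only vertices with an endpoint in the span matter below. Among those
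outside $D$, let $E$ consist of the ones with a $G$-neighbor in $C$, and
regard the rest as obstacles. Then $E\subseteq Q_p\cup Q_q\cup X_C$. The
endpoints of the obstacles cut the span into slots $0,\dots,h$. Pin a
vertex of $E$ on the left or right if it extends beyond the span on that
side. Give the vertices of $X_C$ the indices $\mathtt{first}=0$ and
$\mathtt{last}=m+1$. The members of $E$ in $(Q_p\cap Q_q)\cup X_C$
overlap everything. The others are minimal and pinned left, or maximal
and pinned right. Put $\gamma(v,f):=-\alpha$ if $v\sim f$, and
$\gamma(v,f):=\beta$ otherwise. We are in the setting of
Lemma~\ref{lem:sort}.

On $D\cup E$, overlap coincides with adjacency in $G$, except for
non-edges within $X_C$. These are added by $F$, because
$X_C\subseteq\widehat Q_i$. Treat them as edges of $G$. This lowers the
weighted cost of $H$ by a constant, and that of any other graph by at
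most this constant.

Up to a fixed additive constant, the placement read off from the given
model has $\Phi$ at most the weighted cost of $H$. Realize instead the
placement of Lemma~\ref{lem:sort}, leaving the endpoints outside the span
where they are. In the resulting model, $y$ lies to the left of $x$
whenever $y<x$ in $D$. So its weighted cost equals its value of $\Phi$,
up to the same constant. By the uniqueness of $F$, it is a model of $H$.

Let $\last y<i$. If $y\in D$, then $y<s_i$, so $J_y$ is to the left of
$t_i$. Otherwise $y\in Q_p\setminus Q_q$. Then $J_y$ contains a point to
the left of the span and does not contain $t_i$, with the same
conclusion. The case $\first y>i$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $v\in T\setminus Z$. Then $v\in I$, and by
Lemma~\ref{lem:clique}(i) it lies in no clique with a near index. Let
$a<b$ be the consecutive anchors with $a<\first v\le\last v<b$. By
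Proposition~\ref{prop:clean} and step~2, there are clean indices
\[
 p\le a,\qquad a+2\le r<\first v\le\last v<r'\le b-2,\qquad b\le q
\]
such that $r$ and $r'$ are near, $p$ and $q$ are within distance $24k$
of terminals, and no terminal is strictly between $p$ and $q$. Define
$U$ as above and $L,M,R,S$ as in~\eqref{eq:stretch}, and let
$W:=Q_r\cap Q_{r'}$. Note that $v\in M$, and that $W$ is completely
adjacent to $S$.

By Lemma~\ref{lem:clique}(ii), the sets $Q_i\cap Q_p$ and $Q_i\cap Q_q$
are constant for $a<i<b$. Therefore $U$ contains $S$ and the vertices
$s_r,e_r,s_{r'},e_{r'}$. The set $Q_r\cap U$ is a clique in both $G$ and
$H$. Let $C$ be the component of $G[U]$, and $D$ the component of
$H[C]$, that contain it. Define $C'$ and $D'$ in the same way from $r'$.
Then $L\subseteq D$ and $R\subseteq D'$, and
\[
 \widehat Q_r=L\cup W\cup X_C,\qquad
 \widehat Q_{r'}=R\cup W\cup X_{C'}.
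\]

\emph{Case 1: $v\in M_\tau$ for some $\tau$.} Adjacent vertices of $U$
have the same neighbors in $X$. So every vertex of $M_\tau$ has exactly
the neighbors $W\cup\tau$ outside $M_\tau$. By step~4.3 and
Lemma~\ref{lem:clique}(i), the independence number of $M_\tau$ exceeds
$2k+1$. Hence it contains nonadjacent untouched vertices $y$ and $y'$.
Since $H$ has no induced $C_4$, the set $W\cup\tau\cup\{y\}$ is a clique
of $H$. A common point of it is covered only by vertices of
$M_\tau\cup W\cup\tau$. Replace the intervals of $M_\tau$ by a tiny model
of $G[M_\tau]$ at this point. This removes from $F$ all pairs meeting
$M_\tau$, contrary to minimality.

In each of the two remaining cases we construct a solution $F'$ such
that
\begin{equation}\label{eq:goal}
\begin{gathered}
 \operatorname{cost}(F')\le\operatorname{cost}(F),\qquad
 d_{F'}(y)=0\ \text{ for } y\in M_0\setminus Z,\\
 d_{F'}(y)\le d_F(y)\ \text{ for } y\notin L\cup M_0\cup R,
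\end{gathered}
\end{equation}
where $M_0\subseteq M$ contains $v$. Such an $F'$ has minimum cost, so by
Lemma~\ref{lem:clique}(i) it touches no vertex of $(L\cup R)\setminus Z$.
It follows that $\sum_{y\notin Z}d_{F'}(y)<\sum_{y\notin Z}d_F(y)$, which
contradicts the choice of $F$.

\emph{Case 2: Case 1 does not hold and $D\neq D'$.} Let $S_0$ be the
union of the components of $G[S]$ that meet $L\cup R$, and let
$M_0:=M\cap S_0$. No path of kept edges in $G[S]$ joins $L$ to $R$. So
the cut of step~4.1 is no larger than the set of edges that $F$ deletes
in $G[S_0]$, and its ends are in $Z$. Let $S_L$ consist of the vertices
connected to $L$ in $G[S]$ after this cut is removed, and let
$S_R:=S_0\setminus S_L$. Then $S_L\subseteq C$ and $S_R\subseteq C'$; note
that the cut is empty if $C\ne C'$.

Apply Lemma~\ref{lem:orient} to $D$ and then to $D'$. The span of $D'$
does not contain $t_r$, so the second application preserves the two
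sides of $t_r$. Thus all $y\in I$ with $\last y<r$ and a kept edge to
$L$ lie on one side of $t_r$. Remove the intervals of $M_0$, and cut off
the intervals of $L$ on the other side of $t_r$. This truncation loses
no kept edge from $L$ to a vertex outside $S_0$. At $t_r$ insert a tiny
model of $G[S_L]$ that starts with the clique $L$, joining the intervals
of $L$. Do the same with $R$ and $S_R$ at $t_{r'}$.

The resulting $F'$ consists of the edges of the cut and of some pairs of
$F$. The latter avoid $M_0$ and include no edge of $G[S_0]$.
So~\eqref{eq:goal} holds.

\emph{Case 3: $D=D'$.} Let $M_0:=M$. The connected set $C$ meets every
clique from $Q_r$ to $Q_{r'}$, so $M\subseteq C$. Take the model of
Lemma~\ref{lem:orient}; in it $t_r<t_{r'}$. Let $Y$ be the set of
vertices outside $M$ whose intervals lie strictly between these points,
and let $\lambda:=|Y|$.

A vertex of $Y\cap X$ is not in $X_C$, so it has no neighbor in $C$. A
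vertex $y\in Y\cap I$ has $\last y<r$ or $\first y>r'$. So it has no
neighbor in $M$, and by Lemma~\ref{lem:orient} it neither belongs to $D$
nor has a kept edge to $D$. Hence every edge of $H$ between $Y$ and
$S\cup D$ is an added edge. As $D$ covers $[t_r,t_{r'}]$, we get
$\lambda\le k$.

Only vertices of $S\cup Y$ have endpoints between $t_r$ and $t_{r'}$. If
$Y=\emptyset$, remove the intervals of $M$, and replace this part of the
model by the original model of $G[S]$, joining the intervals of $L$ and
$R$ at its two ends. This gives~\eqref{eq:goal}.

Otherwise choose $f\in Y$ with the fewest $H$-neighbors in $S$, say
$\mu$. Define a $\lambda$-cut by giving $u\in S$ the values $(0,0)$,
$(0,1)$, or $(1,1)$ according as $J_u$ is to the left of $J_f$, meets it,
or is to its right. Its broken edges are deleted by $F$, and $F$ adds at
least $\lambda\mu$ edges between $Y$ and $S$. So its cost is at most what
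$F$ pays for the pairs within $S$ and for the added edges between $Y$
and $S$. In particular, the best $\lambda$-cut of step~4.2 has cost at
most $k$.

Apply Lemma~\ref{lem:sort} to this best $\lambda$-cut, with $S$ in the
role of $D$, with $E=\emptyset$, $h=1$, unit weights, $L$ pinned left,
$R$ pinned right, and one obstacle $\{\frac12\}$ of weight $\lambda$. The
lemma shows that its realization represents exactly $G[S]$ minus the
broken edges. Remove the old intervals of $M$ and put this realization
between $t_r$ and $t_{r'}$, joining the intervals of $L$ and $R$. Put
the old model of $H[Y]$ between its two slots. A vertex of $S$ now meets
$Y$ only if it crosses. All pairs between $M$ and the vertices outside
$S\cup Y$ agree with $G$. The pairs that avoid $M$ are unchanged, except
for those within $S$ or between $S$ and $Y$.

The resulting $F'$ satisfies the first two conditions
of~\eqref{eq:goal}, and the third for $y\notin Y$. Since $F$ has minimum
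cost, the $\lambda$-cut defined by $f$ must have minimum cost as well.
The best $\lambda$-cut therefore has at most $\mu$ crossing vertices,
and so $d_{F'}(y)\le d_F(y)$ for $y\in Y$ too.

All three cases are contradictory, and hence $T\subseteq Z$.
\end{proof}

\end{document}
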